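# Complete description of intervals in the degeneration order of algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which partially ordered sets, taken together with the function $\dim\operatorname{Der}$, are intervals in the degeneration order of finite-dimensional algebras. There are exactly three conditions: the order is constructible, its principal lower sets are closed, and it obeys the dimension count for the boundary of an orbit. The answer is the same in every nontrivial variety of algebras. In particular, every finite poset is the set of all algebras lying strictly between two $2$-step nilpotent Lie algebras, and the elementary theory of the degeneration order is undecidable.

## 1. Introduction

Algebras in this paper are finite-dimensional, not necessarily associative, and defined over an algebraically closed field $\mathbf k$ of characteristic zero. An algebra $A$ *degenerates* to an algebra $B$ if $B$ lies in the closure of the orbit of $A$ under changes of basis. This defines a partial order on isomorphism classes, and describing it is one of the basic problems of the geometric theory of algebras [13, Problem 2].

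The order has been computed for many varieties in small dimensions; see [1, 3, 4, 9, 20] and the survey [14]. The result of such a computation is a *degeneration graph*, usually drawn with the algebras arranged according to the dimension of their derivation algebras. Popov [18] gave an algorithm comparing two given orbits, and Koncki and Rimányi [17] compute the order for small commutative algebras by means of Thom polynomials.

In arbitrary dimension, the known descriptions concern special classes of algebras or the bottom of the order. Gorbatsevich [7] introduced the *level* of $A$, which is the length of the interval between the zero algebra and $A$. Algebras of level one were classified by Khudoyberdiyev and Omirov [16]. Kaygorodov and Volkov [15] classified those of level two. They also described, through the dominance order on partitions, all degenerations of algebras of generation type $1$ with a square zero ideal of codimension $1$.

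Here we ask which laws hold in all degeneration graphs. One law is classical: proper degenerations of $A$ lie in the boundary of its orbit, and the boundary has smaller dimension than the orbit. We prove that for intervals there is no other law, apart from the algebraic nature of the order.

More precisely, let $P$ be a poset with least and greatest elements, and let $\delta$ be an integer function on it. Theorem 6.1 states that $P$ is an interval of the degeneration order, with orbit dimension $\delta$ up to a constant, if and only if $P$ can be made into an algebraic variety in such a way that

- the order and $\delta$ are constructible;
- the sets $\{q\mid q\le p\}$ are closed;
- $\dim\{q<p\mid \delta(q)=k\}<\delta(p)-k$ whenever this set is nonempty.

The interval can always be formed by $2$-step nilpotent Lie algebras, and also by $2$-step nilpotent commutative algebras. For finite $P$, the conditions say only that $\delta$ is strictly increasing.

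The closest earlier results are the wildness of the isomorphism problem for such algebras [2] and Murphy's law for singularities of moduli spaces [12, 21]. They do not control the set of orbits between two given ones. The difficulty in our problem is to exclude all unwanted intermediate algebras, and to our knowledge the result is new even for finite lattices. The lower end of the interval is produced by the construction and has large dimension, so the theorem is not a classification of algebras of a given level.

Section 3 shows that the conditions are necessary. The main construction is in Section 4, where we realize $P$ by orbits of a vector group acting on polynomials by translations. Such actions were studied by Hassett and Tschinkel [10], and the boundary points of their orbits are Hörmander's localizations at infinity [11]. In Section 5 we transfer intervals first to hypersurfaces and then to algebras, using linear syzygies and the description of $2$-step nilpotent algebras by Grassmannians (see [6]). Section 6 contains the main theorem and its corollaries.

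## 2. Preliminaries

This section fixes the terminology and lists the standard facts that we use. Algebraic varieties are allowed to be reducible. A *variety of algebras* is a class defined by polynomial identities. It is *nontrivial* if it contains an algebra with nonzero multiplication.

### 2.1. Degenerations

A *weighted poset* is a poset $P$ with a function $\delta:P\to\mathbb Z$. An isomorphism of weighted posets is an isomorphism of posets preserving $\delta$ up to an additive constant. A *lower set* of $P$ is a subset that contains $\{q\mid q\le p\}$ whenever it contains $p$.

If a linear algebraic group acts on an algebraic variety, its orbits form a weighted poset: $O'\le O$ means $O'\subset\overline O$, and $\delta(O)=\dim O$. An *interval* is a subset of the form $[O',O]=\{O''\mid O'\le O''\le O\}$.

We apply this to the action of $GL_n$ on the space $\mathcal A_n$ of all algebra structures on $\mathbf k^n$. Thus $[B,A]$ consists of the isomorphism classes of all algebras $C$ with $A\to C\to B$, where the arrows denote degenerations. The weight of $C$ is $n^2-\dim\operatorname{Der}C$.

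An algebra is *$2$-step nilpotent* if all products of three elements vanish. A direct summand $\mathbf k^r$ always has zero multiplication.

### 2.2. Admissible posets

**Definition 2.1.** An *admissible poset* is an algebraic variety $P$ with a partial order having a least element $\hat0$ and a greatest element $\hat1$, and with a function $\delta:P\to\mathbb Z$ taking finitely many values, such that:

- **(A1)** the set $\{(p,q)\mid q\le p\}\subset P\times P$ and the sets $P_k=\delta^{-1}(k)$ are constructible;
- **(A2)** the set $\{q\mid q\le p\}$ is closed for every $p\in P$;
- **(A3)** if the set $\{q\in P_k\mid q<p\}$ is nonempty, then its dimension is less than $\delta(p)-k$.

By (A3), the function $\delta$ is strictly increasing. The conditions remain valid if we cut $P$ into finitely many locally closed pieces and replace it by their disjoint union.

We will use the following fact [8, §9.5].

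- **(F)** If $\Sigma$ is irreducible and $T\subset\Sigma\times X$ is constructible, then for all $p$ in a dense open subset of $\Sigma$ the fiber $T_p$ is dense in the fiber $(\overline T)_p$.

### 2.3. Limits

Let $\mathbb K$ be the algebraically closed field of Puiseux series in $t$ over $\mathbf k$. It has a nonarchimedean absolute value, trivial on $\mathbf k$, with $|t|<1$. For a finite-dimensional $\mathbf k$-space $E$, the norm of a vector in $E\otimes\mathbb K$ is the maximum of the absolute values of its coordinates. A vector of norm at most $1$ has a *reduction* in $E$, obtained by putting $t=0$.

For $v\ne0$, we define $\lim[v]\in\mathbb P(E)$ as the class of the reduction of $\lambda^{-1}v$, where $|\lambda|=|v|$. If $|v-v'|<|v|$, then $\lim[v]=\lim[v']$. The valuative criterion gives the following.

- **(L)** If $\psi:Z\to\mathbb P(E)$ is a morphism, then $\overline{\psi(Z)}=\{\lim\psi(z)\mid z\in Z(\mathbb K)\}$.

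### 2.4. Vector groups

Let $H=\mathbf k^m$ be the vector group. An $H$-module is a finite-dimensional space $V$ with commuting nilpotent operators $N_1,\dots,N_m$, on which $h\in H$ acts as $\exp(\sum h_aN_a)$.

For a vector space $E$, we put $E[u]=E\otimes\mathbf k[u_1,\dots,u_m]$ and $\partial_a=\partial/\partial u_a$. The group $H$ acts on $E[u]$ by $(hF)(u)=F(u+h)$, and the polynomials of degree at most $e$ form an $H$-module $E[u]_{\le e}$.

For an $H$-module $V$, the map
$$\iota:V\to V[u],\qquad \iota(y)=\exp\Big(\sum u_aN_a\Big)y$$
is an equivariant embedding. Its image consists of the polynomials $F$ such that $\partial_aF=N_aF$ for all $a$.

## 3. Intervals and admissible posets

We first show that the conditions of Definition 2.1 hold for every group action.

**Proposition 3.1.** *If a connected linear algebraic group $G$ acts on an algebraic variety $X$, then every nonempty interval of orbits is isomorphic to an admissible poset.*

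**Proof.** The set $\{(x,y)\mid y\in Gx\}$ is constructible. By (F) and Noetherian induction, so is $\{(x,y)\mid y\in\overline{Gx}\}$. Hence the union $I$ of the orbits in the interval is constructible.

By Rosenlicht's theorem [19], every irreducible $G$-variety has a dense open stable subset with a geometric quotient. Noetherian induction therefore cuts $I$ into finitely many locally closed stable subsets, each having a geometric quotient and orbits of constant dimension. Let $P$ be the disjoint union of these quotients.

Condition (A1) follows from Chevalley's theorem. Condition (A2) holds because a geometric quotient maps closed stable sets to closed sets. Finally, the union of the orbits $q\in P_k$ with $q<p$, if nonempty, has dimension $k+\dim\{q\in P_k\mid q<p\}$. It lies in the boundary of the orbit $p$, which gives (A3). $\Box$

If the weights are not prescribed, then (A3) imposes no restriction.

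**Lemma 3.2.** *Let $P$ be an algebraic variety with a constructible partial order that has least and greatest elements and satisfies (A2). Then $P$ is admissible for some function $\delta$.*

**Proof.** After cutting $P$ into pieces, we may assume that it is closed in an affine space. By (F), (A2) and Noetherian induction, $P$ is a finite union of affine locally closed sets $\Sigma$ such that $\{(p,q)\in\Sigma\times P\mid q\le p\}$ is closed in $\Sigma\times P$.

Hence there is an integer $e$ such that every set $\{q\mid q\le p\}$ is defined by polynomials of degree at most $e$. A chain in $P$ thus gives a chain of distinct subspaces in a fixed finite-dimensional space of polynomials, so the lengths of chains are bounded.

Let $\operatorname{ht}(p)$ be the maximal length of a chain with greatest element $p$. This function has constructible fibers by Chevalley's theorem, and $\delta=(\dim P+1)\operatorname{ht}$ satisfies (A3). $\Box$

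## 4. Orbits of vector groups

The goal of this section is the following theorem.

**Theorem 4.1.** *Every admissible poset is isomorphic to an interval of $H$-orbits in $\mathbb P(V)$, for some vector group $H$ and some $H$-module $V$.*

We build the interval from the bottom. Each new orbit lies in a product of two projective spaces. The second factor reproduces the required old orbits as limits along certain paths to infinity in $H$. The first factor ensures that a limit along any other path cannot degenerate to the bottom of the interval.

### 4.1. Realizations

Fix an admissible poset $P$, and add a constant to $\delta$ so that $\delta(\hat0)=1$. Put $m=\delta(\hat1)$ and $H=\mathbf k^m$.

Let $Q\subset P$ be a nonempty lower set, given with a partition into finitely many affine locally closed pieces. We regard $Q$ as the disjoint union of these varieties. For a morphism $x:Q\to V\setminus\{0\}$, where $V$ is an $H$-module, and for $D\subset Q$, write
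$$O_q=H[x(q)]\subset\mathbb P(V),\qquad Y(D)=\overline{\bigcup\nolimits_{q\in D}O_q}.$$

**Definition 4.2.** The morphism $x$ is a *realization* of $Q$ if:

- **(R1)** the orbits $O_q$ are pairwise distinct, $\dim O_q=\delta(q)$, and $N_ax(q)=0$ for $a>\delta(q)$;
- **(R2)** $O_q\subset\overline{O_p}$ whenever $q\le p$;
- **(R3)** if $D\subset Q$ is a closed lower set, $z\in Y(D)$ and $O_{\hat0}\subset\overline{Hz}$, then $z\in O_q$ for some $q\in D$.

**Proposition 4.3.** *Let $2\le j\le m$. Suppose that $Q$ has a realization and contains all elements of weight less than $j$. Let $\Sigma\subset P_j\setminus Q$ be irreducible and locally closed in $P$. Then, after $\Sigma$ is replaced by a dense affine open subset, $Q\sqcup\Sigma$ has a realization.*

The proof occupies the next three subsections. We fix a realization $x:Q\to V\setminus\{0\}$ and assume that $\Sigma$ is affine. To *shrink* $\Sigma$ means to replace it by a dense affine open subset.

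### 4.2. A parametrization of the lower sets

The set $\mathcal D=\{(p,q)\in\Sigma\times Q\mid q<p\}$ is constructible, and all its fibers over $\Sigma$ contain $\hat0$. Write it as a finite union of irreducible locally closed sets $\mathcal D_i$, on each of which $\delta(q)$ has a constant value $\delta_i$. Then $1\le\delta_i<j$. After shrinking $\Sigma$, we may assume that every $\mathcal D_i$ dominates $\Sigma$.

By (A3), the transcendence degree of $\mathbf k(\mathcal D_i)$ over $\mathbf k(\Sigma)$ is at most $j-1-\delta_i$. Adjoining indeterminates if necessary, we obtain a field $L_i\supset\mathbf k(\mathcal D_i)$ for which equality holds. Denote a transcendence basis by $w_{\delta_i+1},\dots,w_{j-1}$ and choose a primitive element. Then
$$L_i=\mathbf k(\Sigma)(w_{\delta_i+1},\dots,w_{j-1})[s]/(\Pi_i)$$
for a monic irreducible polynomial $\Pi_i$.

We regard all $\Pi_i$ as polynomials in $s$ over $\mathbf k(\Sigma)(w)$, where $w=(w_2,\dots,w_{j-1})$. Adding suitable constants to the primitive elements, we may assume that $\Pi=\prod_i\Pi_i$ has simple nonzero roots.

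Clearing denominators, we find a nonzero $\Delta\in\mathbf k[\Sigma][w]$ such that the ring $R_0=\mathbf k[\Sigma][w][\Delta^{-1}]$ has the following properties.

- All $\Pi_i$ belong to $R_0[s]$, and the discriminant and the constant term of $\Pi$ are units of $R_0$.
- The inclusion $\mathbf k(\mathcal D_i)\subset L_i$ defines a morphism from $Z_i=\operatorname{Spec}R_0[s]/(\Pi_i)$ to $\mathcal D_i$. We write it as $(p,w,s)\mapsto(p,q_i(p,w,s))$.

After translating $w$ by a constant vector and shrinking $\Sigma$, we may assume that $\Delta(p,0)\ne0$ for all $p\in\Sigma$.

Let $Z_i^0\subset Z_i$ be defined by $w_a=0$ for $2\le a\le\delta_i$. Neither $\Pi_i$ nor $q_i$ depends on these variables, so $Z_i^0$ has function field $L_i$ and dominates $\mathcal D_i$. By (F), after a last shrinking of $\Sigma$ we have, for every $p\in\Sigma$,
$$\bigcup_i\{q_i(p,w,s)\mid(p,w,s)\in Z_i^0\}\ \text{ is dense in }\ \{q\in Q\mid q<p\}.\tag{4.1}$$

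The polynomials $\Pi_i$ are pairwise comaximal in $R_0[s]$. By the Chinese remainder theorem, there is $\xi\in V\otimes R_0[s]$ whose restriction to each $Z_i$ is $x\circ q_i$. There are also $\varepsilon_1,\dots,\varepsilon_m\in R_0[s]$ such that
$$\varepsilon_a\equiv1\pmod{\Pi_i^3}\ \text{ if }a\le\delta_i,\qquad \varepsilon_a\equiv0\pmod{\Pi_i^3}\ \text{ if }a>\delta_i.$$
We take $\varepsilon_1=1$, and $\varepsilon_a=0$ for $a\ge j$.

The partial derivatives of $\varepsilon_a$ with respect to $s$ and $w$ are divisible by $\Pi^2$. Moreover,
$$\varepsilon_a^2\equiv\varepsilon_a,\qquad \varepsilon_aN_a\xi\equiv N_a\xi\pmod\Pi,\tag{4.2}$$
where the second congruence follows from (R1). Since $x$ never vanishes, the coordinates of $\xi$ and the polynomial $\Pi$ generate the unit ideal of $R_0[s]$.

### 4.3. The ring $R$

In the field $\mathbf k(\Sigma)(u_1,\dots,u_m)$ we put
$$\tau=\frac{u_1}{u_j},\qquad s=\frac{u_1^2}{u_j},\qquad w_a=\frac{u_a}{u_j}\quad(1<a<j).$$
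Then
$$u_1=s/\tau,\qquad u_j=s/\tau^2,\qquad u_a=w_as/\tau^2\quad(1<a<j).\tag{4.3}$$
Hence these elements are algebraically independent over $\mathbf k(\Sigma)$, and $R_0[s]$ becomes a subring of this field. Let $\Pi'=\partial\Pi/\partial s$, and define
$$\theta_1=\frac{\Pi}{2\tau\Pi'},\qquad\theta_a=\varepsilon_au_a\quad(2\le a\le m),\qquad f=\exp\Big(\sum_a\theta_aN_a\Big)\xi.$$

Let $R$ be the $\mathbf k$-algebra generated by a finite set of generators of $\mathbf k[\Sigma]$ and the elements
$$w_a,\quad s,\quad s^{-1},\quad\Delta^{-1},\quad(\Pi')^{-1},\quad\tau,\quad\theta_a.$$
We denote all these generators by $r_1,\dots,r_l$. Note that $f\in V\otimes R$ and that $\Pi=2\tau\Pi'\theta_1\in\tau R$.

**Lemma 4.4.**

1. *We have $\partial_c\tau\in\tau^2R$ and $\partial_c\theta_c-\varepsilon_c\in\tau R$. The derivation $\partial_c$ sends all other generators into $\tau R$. In particular, it preserves $R$ and $\tau R$.*
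2. *We have $\partial_cf-N_cf\in V\otimes\tau R$, and there is $\ell\in V^*\otimes R$ with $\ell(f)-1\in\tau R$.*
3. *There is a polynomial $g_0\in\mathbf k[\Sigma][u_1,\dots,u_j]$, equal to a product of integer powers of $s,\tau,\Delta,\Pi'$, such that $R\subset\mathbf k[\Sigma][u][g_0^{-1}]$. It satisfies $\partial_cg_0/g_0\in\tau R$.*

**Proof.** (1) The nonzero derivatives of $s$, $w_a$ and $\tau$ are
$$\partial_1s=2\tau,\quad\partial_js=-\tau^2,\quad\partial_aw_a=\frac{\tau^2}s,\quad\partial_jw_a=-\frac{w_a\tau^2}s,\quad\partial_1\tau=\frac{\tau^2}s,\quad\partial_j\tau=-\frac{\tau^3}s.$$
This proves the assertion for all generators other than the $\theta_a$. It also shows that $\partial_1\Pi-2\tau\Pi'\in\tau^2R$, and that $\partial_c\Pi\in\tau^2R$ for $c\ne1$. The assertion for $\theta_1$ now follows from
$$\partial_c\theta_1=\frac{\partial_c\Pi}{2\tau\Pi'}-\theta_1\Big(\frac{\partial_c\tau}\tau+\frac{\partial_c\Pi'}{\Pi'}\Big).$$
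For $1<a<j$, we have $\partial_c\varepsilon_a\in\tau\Pi^2R\subset\tau^3R$, while $u_a\in\tau^{-2}R$ by (4.3). Hence $\partial_c\theta_a-\varepsilon_a\partial_cu_a\in\tau R$. For $a\ge j$, we have $\theta_a=\varepsilon_a=0$.

(2) By (1), $\partial_cf\equiv\varepsilon_cN_cf$ modulo $V\otimes\tau R$. Since $\Pi\in\tau R$, the first assertion follows from (4.2). The coordinates of $\xi$ generate the unit ideal of $R/\tau R$, and the matrix $\exp(\sum\theta_aN_a)$ is invertible over $R$. This gives $\ell$.

(3) Choose nonnegative integers $\alpha,\beta,\gamma$ such that $u_j^\alpha\Delta$ and $u_j^\beta\Delta^\gamma\Pi'$ are polynomials, and let $g_0$ be their product with $u_1u_j$. The last assertion follows from (1). $\Box$

For an integer $M\ge1$, let $\mu_1=1,\mu_2,\dots,\mu_\nu$ be the monomials of degree at most $M$ in $r_1,\dots,r_l$.

**Lemma 4.5.** *The following holds for all sufficiently large $M$. Let $\varphi:R\to\mathbb K$ be a homomorphism of $\mathbf k$-algebras such that $|\varphi(\tau)|<1$ and $|\varphi(\tau\mu_i)|\le1$ for all $i$. Let $p\in\Sigma(\mathbb K)$ be its restriction to $\mathbf k[\Sigma]$. Then:*

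1. *$|\varphi(\partial_cg_0/g_0)|<1$ and $|\varphi(\partial_c(\tau\mu_i))|<1$ for all $c$ and $i$;*
2. *$|\varphi(\partial_cf-N_cf)|<|\varphi(f)|$ for all $c$;*
3. *there are $(p,q)\in\mathcal D(\mathbb K)$ and $h\in H(\mathbb K)$ such that $\lim[\varphi(f)]=\lim[hx(q)]$.*

**Proof.** Write $|r|$ for $|\varphi(r)|$, and put $\Lambda=\max(1,|r_1|,\dots,|r_l|)$. The assumption gives $|\tau|\Lambda^M\le1$, so
$$|\tau|\Lambda^e\le|\tau|^{1-e/M}<1\qquad\text{for }0\le e<M.\tag{4.4}$$
A polynomial of degree $e$ in the generators has absolute value at most $\Lambda^e$. Consequently, for a fixed $r\in\tau R$ and a fixed $e$, we have $|r|<\Lambda^{-e}$ once $M$ is large enough, independently of $\varphi$. We apply this observation to finitely many elements, none of which depends on $M$.

First, $|\ell(f)-1|<1$. Therefore $|f|\ge\Lambda^{-e_0}$, where $e_0$ bounds the degrees of the coordinates of $\ell$. Together with Lemma 4.4(2), this proves (2).

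Next, $|\partial_cg_0/g_0|<1$ and $|\partial_c\tau/\tau|<1$. By (4.2) we have $|\varepsilon_c^2-\varepsilon_c|<1$, so $|\varepsilon_c|\le1$. Lemma 4.4(1) then gives $|\partial_cr|\le1$ for every generator $r$. Hence
$$|\tau\,\partial_c\mu_i|\le|\tau|\Lambda^{M-1}<1,\qquad|\mu_i\,\partial_c\tau|=|\tau\mu_i|\,|\partial_c\tau/\tau|<1,$$
which proves (1).

To prove (3), apply $\varphi$ to the coefficients of $\Pi$, and let $s_1,s_2,\dots\in\mathbb K$ be the roots of the resulting polynomial. Some root $s_*$ satisfies
$$|\varphi(s)-s_*|\le|\Pi/\Pi'|=|\tau\theta_1|\le|\tau|\Lambda.$$
This is clear if $\varphi(s)$ is a root, and otherwise it follows from $\varphi(\Pi')/\varphi(\Pi)=\sum_k(\varphi(s)-s_k)^{-1}$.

The point $(p,\varphi(w),s_*)$ belongs to some $Z_i(\mathbb K)$. Let $q$ be its image under $q_i$, and let $h=(\varphi(\theta_1),\dots,\varphi(\theta_m))$. Then
$$\varphi(f)-hx(q)=h\big(\xi(p,\varphi(w),\varphi(s))-\xi(p,\varphi(w),s_*)\big).$$
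Here $\xi$ is a polynomial in $s$ with coefficients in $V\otimes R_0$, and $|s_*|\le\Lambda$, $|h|\le\Lambda$. So the right-hand side has norm at most $|\tau|\Lambda^{e_1}$, where $e_1$ does not depend on $M$ or $\varphi$. For $M>e_0+e_1$, this is less than $\Lambda^{-e_0}\le|f|$ by (4.4). $\Box$

### 4.4. The new orbits

Fix $M$ as in Lemma 4.5. Let $E$ be a space with basis $\mathbf e_0,\dots,\mathbf e_\nu$. Choose a positive power $g$ of $g_0$ such that
$$\Phi=g\Big(\mathbf e_0+\sum_{i=1}^\nu\tau\mu_i\mathbf e_i\Big)\qquad\text{and}\qquad F=gf$$
have coordinates in $\mathbf k[\Sigma][u]$. Denote their specializations at $p\in\Sigma$ by $\Phi_p\in E[u]$ and $F_p\in V[u]$.

For a large $e$, let $V'=E[u]_{\le e}\otimes_{\mathbf k}V[u]_{\le e}$ with the diagonal action of $H$. Define
$$x'(q)=\mathbf e_0\otimes\iota(x(q))\quad(q\in Q),\qquad x'(p)=\Phi_p\otimes F_p\quad(p\in\Sigma).$$
We identify $V$ with the submodule $\mathbf e_0\otimes\iota(V)$ of $V'$, so that $x'$ extends $x$.

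**Proof of Proposition 4.3.** We check that $x'$ is a realization of $Q\sqcup\Sigma$.

*Nonvanishing and (R2).* Take a $\mathbf k$-point $(p,w^0,s^0)$ of $Z_i^0$, and let $q=q_i(p,w^0,s^0)$. Both $s$ and $\Pi'$ are nonzero at this point. Define $h\in H(\mathbb K)$ by
$$h_1=s^0/t,\qquad h_j=s^0/t^2,\qquad h_a=w^0_ah_j\quad(1<a<j),\qquad h_a=0\quad(a>j).$$
At the point $(p,h)$ we have $\tau=t$, $s=s^0$ and $w=w^0$. Thus $g(p,h)\ne0$, and evaluation at $(p,h)$ is a homomorphism $\varphi:R\to\mathbb K$.

We have $\varphi(\theta_1)=0$ because $\Pi$ vanishes on $Z_i$. For $2\le a\le\delta_i$ we have $h_a=0$, and for $a>\delta_i$ we have $\varphi(\varepsilon_a)=0$. So all $\varphi(\theta_a)$ vanish. It follows that $\varphi(R)\subset\mathbf k[t]$ and $\varphi(f)=x(q)$.

By Lemma 4.4 and induction, $g^{-1}\partial^\beta(gr)-\partial^\beta r\in\tau R$ for every $r\in R$ and every multi-index $\beta$. Likewise, $\partial^\beta f-N^\beta f\in V\otimes\tau R$. Taylor's formula now shows that
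$$g(p,h)^{-1}\Phi_p(h+u)\qquad\text{and}\qquad g(p,h)^{-1}F_p(h+u)$$
have reductions $\mathbf e_0$ and $\iota(x(q))$, respectively. Hence $x'(p)\ne0$ and $[x'(q)]\in\overline{O_p}$. By (4.1), the first conclusion holds for every $p\in\Sigma$, and the second for every $q<p$.

*Condition (R1).* The polynomials $\Phi_p$ and $F_p$ involve only $u_1,\dots,u_j$, so $N_ax'(p)=0$ for $a>j$.

Suppose that $h[x'(p)]=[x'(p')]$ for some $h\in H$ and $p,p'\in\Sigma$. Then $\Phi_p(u+h)$ is a scalar multiple of $\Phi_{p'}(u)$. Every generator $r$ of $R$ is a ratio of two coordinates of $\Phi$, so $r(p,u+h)=r(p',u)$. The generators of $\mathbf k[\Sigma]$ give $p=p'$, and (4.3) gives $h_1=\dots=h_j=0$.

Thus the new orbits are pairwise distinct and have dimension $j$. They differ from the old orbits because $[\Phi_p]\ne[\mathbf e_0]$.

*Condition (R3).* Let $D\subset Q\sqcup\Sigma$ be a closed lower set, and let $z\in Y(D)$ satisfy $O_{\hat0}\subset\overline{Hz}$. Since $x$ satisfies (R3), it suffices to show that either $z\in Y(D\cap Q)$, or $z\in O_p$ for some $p\in D\cap\Sigma$.

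By (L), we may assume that $z=\lim[hx'(p)]$, where $p\in(D\cap\Sigma)(\mathbb K)$, $h\in H(\mathbb K)$, and $h_a=0$ for $a>j$. Then $z=[\Phi^*\otimes F^*]$, where $\Phi^*$ and $F^*$ are the nonzero reductions of
$$\lambda^{-1}\Phi_p(h+u)\qquad\text{and}\qquad\kappa^{-1}F_p(h+u)$$
for suitable $\lambda,\kappa\in\mathbb K^*$.

The assumption on $z$ implies that $[\mathbf e_0]\in\overline{H[\Phi^*]}$. Hence the $\mathbf e_0$-coordinate $\Phi_0^*$ of $\Phi^*$ is a nonzero polynomial, and the set
$$\Omega=\{v\in\mathbf k^m\mid\Phi_0^*(v)\ne0,\ F^*(v)\ne0\}$$
is dense and open.

For $v\in\Omega$ we have $|g(p,h+v)|=|\lambda|$ and $|\Phi_p(h+v)|\le|\lambda|$. So evaluation at $(p,h+v)$ is a homomorphism $\varphi_v:R\to\mathbb K$ with $|\varphi_v(\tau\mu_i)|\le1$ for all $i$. In particular, $|\varphi_v(\tau)|\le1$. We consider two cases.

1. *$|\varphi_v(\tau)|=1$ for some $v\in\Omega$.* Then $|\varphi_v(r)|\le1$ for all $r\in R$. By (4.3), the coordinates of both $p$ and $h$ have absolute value at most $1$. Let $\bar p$ and $\bar h$ be their reductions. The set $D\cap\Sigma$ is closed in the affine variety $\Sigma$, so it contains $\bar p$. Since $x'(\bar p)\ne0$, we obtain $z=\bar h[x'(\bar p)]\in O_{\bar p}$.

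2. *$|\varphi_v(\tau)|<1$ for all $v\in\Omega$.* Then Lemma 4.5 applies to every $\varphi_v$. Its part (1) gives $|(\partial_c\Phi_p)(h+v)|<|\lambda|$, that is, $\partial_c\Phi^*(v)=0$. Hence $\Phi^*$ is constant. The orbit of $[\Phi^*]$ is then a single point, so $[\Phi^*]=[\mathbf e_0]$.

   Parts (1) and (2) give
   $$|(\partial_cF_p-N_cF_p)(h+v)|<|F_p(h+v)|=|\kappa|\qquad(v\in\Omega).$$
   Hence $\partial_cF^*=N_cF^*$ for all $c$, and $F^*=\iota(y)$ for some $y\in V$. Under our identification, $z=[y]\in\mathbb P(V)$.

   Fix $v\in\Omega$. By part (3),
   $$vz=[F^*(v)]=\lim[\varphi_v(f)]=\lim[h'x(q)]$$
   for some $h'\in H(\mathbb K)$ and $(p,q)\in\mathcal D(\mathbb K)$. Since $D$ is a lower set, the part of $\mathcal D$ lying over $D\cap\Sigma$ is contained in the closed set $\Sigma\times(D\cap Q)$. This inclusion remains valid for $\mathbb K$-points, so $q\in(D\cap Q)(\mathbb K)$. By (L), the point $vz$ belongs to $Y(D\cap Q)$, and hence so does $z$. $\Box$

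**Proof of Theorem 4.1.** The only element of weight at most $1$ is $\hat0$, and $x(\hat0)=u_1\in\mathbf k[u]_{\le1}$ is a realization of $\{\hat0\}$. Using Proposition 4.3 and Noetherian induction, we add $P_2,\dots,P_m$ in turn. This gives a realization of $P$, cut into finitely many pieces.

For $p\in P$, the set $D=\{q\mid q\le p\}$ is a closed lower set by (A2), and $Y(D)=\overline{O_p}$ by (R2). Conditions (R2) and (R3) therefore give $[O_{\hat0},O_p]=\{O_q\mid q\le p\}$. Together with (R1), this shows that $p\mapsto O_p$ is an isomorphism of $P$ onto $[O_{\hat0},O_{\hat1}]$. $\Box$

## 5. From vector groups to algebras

In this section we move an interval from $\mathbb P(V)$ to $\mathcal A_n$ without creating new intermediate orbits.

### 5.1. Convex embeddings

A subset of a poset is *convex* if it contains the interval between any two of its elements. For example, the orbits in a locally closed stable subset form a convex set. A *convex embedding* of weighted posets is an isomorphism onto a convex subset. It maps intervals isomorphically onto intervals.

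**Lemma 5.1.** *Let a linear algebraic group $G$ act on a projective variety $T$ and on a variety $X$, and let $Z\subset T\times X$ be closed and $G$-stable. Let $\Gamma$ be the stabilizer of $t_0\in T$, and let $X_0\subset X$ be closed and $\Gamma$-stable. Suppose that*
$$\{t\in\overline{Gt_0}\mid(t,x)\in Z\}=\{t_0\}\qquad\text{for every }x\in X_0.$$
*Then $\Gamma x\mapsto Gx$ is a convex embedding of the $\Gamma$-orbits in $X_0$ into the $G$-orbits in $X$.*

**Proof.** If $x$ and $gx$ belong to $X_0$, then $(gt_0,gx)\in Z$, so $g\in\Gamma$. Thus the map is injective, and $\dim Gx=\dim\Gamma x+\dim G/\Gamma$. It clearly preserves the order.

The morphism $G\times X\to Gt_0\times X$ given by $(g,x)\mapsto(gt_0,gx)$ is flat, hence open. The preimage of $G(t_0,x)$ is $G\times\Gamma x$. Taking closures, we obtain
$$\overline{G(t_0,x)}\cap(\{t_0\}\times X)=\{t_0\}\times\overline{\Gamma x}\qquad\text{for every }x\in X.\tag{5.1}$$

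Now suppose that $Gx'\le Gy\le Gx$, where $x,x'\in X_0$. The projection $T\times X\to X$ is closed. So there are $t,t'\in T$ with
$$(t,y)\in\overline{G(t_0,x)},\qquad(t',x')\in\overline{G(t,y)}.$$
Then $(t',x')\in Z$ and $t'\in\overline{Gt}\subset\overline{Gt_0}$. The assumption gives $t'=t_0$, and hence $Gt=Gt_0$.

Replacing $y$ by a translate, we may assume that $t=t_0$. By (5.1), $y\in\overline{\Gamma x}\subset X_0$ and $x'\in\overline{\Gamma y}$. Thus the image is convex and the map reflects the order. $\Box$

### 5.2. Hypersurfaces

**Lemma 5.2.** *For every $H$-module $V$, there are a space $U$ with $\dim U\ge3$, an even integer $d\ge4$, and a convex embedding of the $H$-orbits in $\mathbb P(V)$ into the $GL(U)$-orbits in $\mathbb P(S^dU)$.*

**Proof.** Let $U$ have the basis $u_0,\dots,u_m,v_0,\dots,v_m,z_1,\dots,z_{\dim V}$. Let $h\in H$ act on it by
$$u_a\mapsto u_a+h_au_0,\qquad v_a\mapsto v_a+h_av_0\qquad(1\le a\le m),$$
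fixing the other basis vectors. Choose an odd $e$ with $\iota(V)\subset V[u]_{\le e}$. If $F_i$ are the coordinates of $\iota(y)$, then
$$y\mapsto\sum_iz_iu_0^eF_i(u_1/u_0,\dots,u_m/u_0)$$
identifies $V$ with an $H$-submodule of $S^{e+1}U$.

Put $c_a=u_av_0-v_au_0$. The forms
$$u_0,\quad v_0,\quad u_0+v_0,\quad z_i,\quad u_0+z_i,\quad c_a,\quad c_a+u_0^2$$
are $H$-invariant, irreducible and pairwise nonproportional. Let $f_0$ be their product with pairwise distinct positive exponents.

If $g\in GL(U)$ fixes $[f_0]$, then it multiplies each of these forms by a scalar. Rescale $g$ so that it fixes $u_0$. Then it also fixes $v_0$, all $z_i$ and all $c_a$. The last condition reads $(gu_a-u_a)v_0=(gv_a-v_a)u_0$, which forces $g\in H$. So the stabilizer of $[f_0]$ is $\mathbf k^*H$.

Put $k=e+3$ and $d=k\deg f_0+e+1$. We apply Lemma 5.1 with $t_0=[f_0]\in T=\mathbb P(S^{\deg f_0}U)$, $X=\mathbb P(S^dU)$, and
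$$Z=\{([f],[F])\mid f^k\text{ divides }F\},\qquad X_0=\{[f_0^ky]\mid0\ne y\in V\}\cong\mathbb P(V).$$
The set $Z$ is closed, being the image of a product of two projective spaces. If $f^k$ divides $f_0^ky$, then $f$ divides $f_0$ because $\deg y<k$. Hence $[f]=[f_0]$, as required. $\Box$

### 5.3. Two-step nilpotent algebras

Let $U$ and $d$ be as in Lemma 5.2. We treat two cases in parallel.

- In the *commutative case*, put $W=S^{d/2}U$ and $W_2=S^2W$, and let $\pi:W_2\to S^dU$ be the multiplication of forms.
- In the *Lie case*, put $W=U\oplus S^{d-1}U$ and $W_2=\Lambda^2W$, and define $\pi:W_2\to S^dU$ by $\pi\big((a,p)\wedge(a',p')\big)=ap'-a'p$.

In both cases $\pi$ is surjective and $GL(U)$-equivariant. We write $w\cdot w'$ for the symmetric or exterior product in $W_2$. Put $K_0=\ker\pi$, and $K_F=\pi^{-1}(\mathbf kF)$ for $0\ne F\in S^dU$.

**Lemma 5.3.** *The stabilizer of $K_0$ in $GL(W)$ has the same image in $PGL(S^dU)$ as the group $GL(U)$.*

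**Proof.** The group $GL(U)$ preserves $K_0$. Conversely, let $g\in GL(W)$ preserve $K_0$. We use the fact that an operator is scalar if it has an irreducible spanning set of eigenvectors.

In the commutative case, the zero set of $K_0$ in $\mathbb P(W^*)$ is the Veronese image of $\mathbb P(U^*)$. So $g$ induces an automorphism of $\mathbb P(U^*)$. After multiplying $g$ by an element of $GL(U)$, we may assume that this automorphism is trivial. Then $g$ is scalar.

In the Lie case, $S^{d-1}U$ consists exactly of those $w\in W$ for which $\dim\pi(w\cdot W)\le\dim U$. Hence $g$ preserves it. After multiplying $g$ by an element of $GL(U)$, we may assume that $g$ is trivial on $W/S^{d-1}U$.

The induced operator $\bar g$ on $S^dU$ then satisfies $\bar g(ap)=a\,g(p)$ for $a\in U$ and $p\in S^{d-1}U$. So it preserves every subspace $aS^{d-1}U$. Therefore every product of $d$ pairwise nonproportional linear forms is an eigenvector of $\bar g$, and $\bar g$ is scalar. $\Box$

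**Lemma 5.4.** *If a subspace $K\subset K_F$ lies in the closure of the orbit $GL(W)K_0$ in the Grassmannian, then $K=K_0$.*

**Proof.** Define a $GL(W)$-submodule $L\subset W_2\otimes W$ as follows. In the commutative case, it is the kernel of the multiplication $S^2W\otimes W\to S^3W$. In the Lie case, it is spanned by the tensors
$$J(a,b,c)=(a\wedge b)\otimes c+(b\wedge c)\otimes a+(c\wedge a)\otimes b.$$
For a subspace $K'\subset W_2$, put $L(K')=L\cap(K'\otimes W)$. We claim that

(a) $L(K_F)=L(K_0)$;

(b) if $L(K_0)\subset K'\otimes W$, then $K_0\subset K'$.

These claims imply the lemma. Indeed, $\dim L(K)\ge\dim L(K_0)$ by semicontinuity, and $L(K)\subset L(K_0)$ by (a). So $L(K)=L(K_0)$, and (b) gives $K=K_0$.

To prove (a), take $\sigma\in L(K_F)$ and write $(\pi\otimes1)\sigma=F\otimes w$. In the commutative case, the multiplication $S^dU\otimes W\to S(U)$ annihilates $(\pi\otimes1)L$. In the Lie case, both maps $f\otimes(a,p)\mapsto fa$ and $f\otimes(a,p)\mapsto fp$ annihilate $(\pi\otimes1)L$, since their values on the spanning tensors are determinants with two equal rows. As $S(U)$ is a domain, we obtain $w=0$ in both cases.

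We prove (b) in the commutative case. Any two factorizations of a monomial into two monomials of degree $d/2$ are connected by successive exchanges of variables. So $K_0$ is spanned by the elements
$$\rho(p,p')=(ap)\cdot(a'p')-(a'p)\cdot(ap'),$$
where $a,a'$ are variables and $p\ne p'$ are monomials of degree $d/2-1$. For a third such monomial $p''$, the tensor
$$\rho(p,p')\otimes ap''+\rho(p',p'')\otimes ap+\rho(p'',p)\otimes ap'$$
belongs to $L(K_0)$, because its image in $S^3W$ is a determinant with two equal rows. Its right-hand factors are linearly independent, so $\rho(p,p')\in K'$.

In the Lie case, $K_0$ is spanned by $\Lambda^2U$, $\Lambda^2(S^{d-1}U)$ and the elements $a_1\wedge a_2p-a_2\wedge a_1p$, where $a_1,a_2\in U$ are linearly independent and $p\in S^{d-2}U$. The tensors $J(a,b,c)$ with all three arguments in $U$, or all three in $S^{d-1}U$, belong to $L(K_0)$. They show that $K'$ contains the first two spaces.

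For the remaining elements, choose $a_3\in U$ independent of $a_1,a_2$. Summing over the cyclic permutations of $1,2,3$, we obtain
$$\sum_{\rm cyc}J(a_1,a_2,a_3p)=\sum_{\rm cyc}\big((a_1\wedge a_2)\otimes a_3p+(a_1\wedge a_2p-a_2\wedge a_1p)\otimes a_3\big)\in L(K_0).$$
Hence $a_1\wedge a_2p-a_2\wedge a_1p\in K'$. $\Box$

For a subspace $K\subset W_2$, let $A(K)=W\oplus W_2/K$ be the algebra in which the product of $w,w'\in W$ is the class of $w\cdot w'$, and all products involving $W_2/K$ vanish. It is a $2$-step nilpotent commutative or Lie algebra, according to the case.

**Proposition 5.5.** *For every $r\ge0$, the assignment $F\mapsto A(K_F)\oplus\mathbf k^r$ is a convex embedding of the $GL(U)$-orbits in $\mathbb P(S^dU)$ into the $GL_n$-orbits in $\mathcal A_n$, where $n=\dim A(K_F)+r$.*

**Proof.** Put $b=\dim S^dU-1$, and let $\mathcal G$ be the Grassmannian of subspaces of codimension $b$ in $W_2$. Apply Lemma 5.1 to $G=GL(W)$ and $X=\mathcal G$. Here $T$ is the Grassmannian containing $t_0=K_0$, the set $Z$ is given by inclusion of subspaces, and $X_0=\{K_F\}\cong\mathbb P(S^dU)$. By Lemmas 5.3 and 5.4, $F\mapsto K_F$ is a convex embedding of the $GL(U)$-orbits into the $GL(W)$-orbits in $\mathcal G$.

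For $w\ne0$ we have $\dim\pi(w\cdot W)\ge2$. So the image lies in the open set $\mathcal G^\circ\subset\mathcal G$ of subspaces that contain no $w\cdot W$ with $w\ne0$.

We apply Lemma 5.1 once more, now to $G=GL_n$. Let $X\subset\mathcal A_n$ consist of the commutative, respectively anticommutative, algebras $A$ with
$$\dim A^2=b,\qquad\dim\operatorname{Ann}A=b+r.$$
This set is locally closed, so its orbits form a convex set. Let $T$ be the variety of flags $I\subset I'\subset\mathbf k^n$ of dimensions $b$ and $b+r$. Define $Z$ by the conditions $A^2\subset I$ and $I'\subset\operatorname{Ann}A$, and let $X_0$ be its fiber over a fixed flag $t_0=(I_0,I_0')$. The hypothesis of the lemma holds because of the dimensions.

Identify $\mathbf k^n/I_0'$ with $W$. Then $X_0$ is the variety of surjections $W_2\to I_0$ with kernel in $\mathcal G^\circ$, and the stabilizer of $t_0$ acts on it through its quotient $GL(W)\times GL(I_0)$. The kernel map $X_0\to\mathcal G^\circ$ is a principal $GL(I_0)$-bundle. It therefore identifies the weighted poset of orbits in $X_0$ with that of $GL(W)$-orbits in $\mathcal G^\circ$. The algebra corresponding to $K$ is $A(K)\oplus\mathbf k^r$, and composing the embeddings finishes the proof. $\Box$

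## 6. Description of intervals

We can now prove the main result and derive its consequences.

**Theorem 6.1.** *Let $\mathfrak V$ be a nontrivial variety of algebras. The following conditions on a nonempty weighted poset $P$ are equivalent.*

1. *$P$ is isomorphic to an admissible poset.*
2. *$P$ is isomorphic to an interval of orbits of a connected linear algebraic group acting on an algebraic variety.*
3. *$P$ is isomorphic to an interval $[B,A]$ of the degeneration order, where $A,B\in\mathfrak V$.*

*If these conditions hold, then there are $2$-step nilpotent Lie algebras $A_p$ ($p\in P$) such that, for every $r\ge0$, the map $p\mapsto A_p\oplus\mathbf k^r$ is an isomorphism of $P$ onto $[A_{\hat0}\oplus\mathbf k^r,A_{\hat1}\oplus\mathbf k^r]$. There are also $2$-step nilpotent commutative algebras with this property.*

**Proof.** The implication (3)$\Rightarrow$(2) is obvious, and (2)$\Rightarrow$(1) is Proposition 3.1. If (1) holds, then Theorem 4.1, Lemma 5.2 and Proposition 5.5 give the algebras $A_p$ in both cases.

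To deduce (3), it remains to show that $\mathfrak V$ contains all $2$-step nilpotent algebras of at least one of the two kinds. In characteristic zero, $\mathfrak V$ is defined by multilinear identities. Those of degree at least $3$ hold in every $2$-step nilpotent algebra. Since $\mathfrak V$ is nontrivial, it has no identity of degree $1$, and its multilinear identities of degree $2$ form a proper subspace of $\langle xy,yx\rangle$. This subspace is stable under the exchange of $x$ and $y$, so it lies in $\langle xy-yx\rangle$ or in $\langle xy+yx\rangle$. $\Box$

For a finite poset, conditions (A1) and (A2) are automatic, and (A3) means that $\delta$ is strictly increasing.

**Corollary 6.2.** *Let $P$ be a finite poset with least and greatest elements, and let $\delta:P\to\mathbb Z$ be strictly increasing. Every nontrivial variety contains algebras $A_p$ ($p\in P$) such that:*

1. *$A_p\to A_q$ if and only if $q\le p$;*
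2. *every algebra $C$ with $A_{\hat1}\to C\to A_{\hat0}$ is isomorphic to some $A_p$;*
3. *$\dim\operatorname{Der}A_q-\dim\operatorname{Der}A_p=\delta(p)-\delta(q)$ for all $p,q\in P$.*

Adjoining $\hat0$ and $\hat1$, we see that an arbitrary finite poset is the set of all algebras strictly between two algebras. Taking face posets, we obtain every homotopy type of a finite simplicial complex from such a set. For a graded $P$, one can arrange that $\dim\operatorname{Der}$ increases by exactly one along every edge of the degeneration graph.

Theorem 6.1 and Lemma 3.2 give the answer without weights.

**Corollary 6.3.** *A poset with least and greatest elements is an interval of the degeneration order in a given nontrivial variety if and only if it is isomorphic to a constructible order on an algebraic variety with closed sets $\{q\mid q\le p\}$.*

For example, the lattice of submodules of any finite-dimensional module is such an interval, and so is the lattice of subalgebras of any algebra. Both are closed subsets of a disjoint union of Grassmannians, ordered by inclusion.

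All these intervals already occur among the contractions of simple Lie algebras.

**Corollary 6.4.** *Every admissible poset is isomorphic to an interval formed by degenerations of $\mathfrak{sl}_N$, for all sufficiently large $N$.*

**Proof.** Take the Lie algebra $A=A_{\hat1}$ from Theorem 6.1. By Ado's theorem, it is a subalgebra of $\mathfrak{sl}_N$ for all large $N$. Choose vector space decompositions $A=W'\oplus A^2$ and $\mathfrak{sl}_N=A\oplus C$. Multiply a basis of $W'$ by $t$, and bases of $A^2$ and $C$ by $t^2$.

The structure constants for $W'\times W'\to A^2$ do not change, and all the others become multiples of $t$. Hence $\mathfrak{sl}_N\to A\oplus\mathbf k^{\dim C}$. Now apply Theorem 6.1 with $r=\dim C$. $\Box$

**Corollary 6.5.** *For every nontrivial variety, the elementary theory of the degeneration order on its finite-dimensional algebras is undecidable.*

**Proof.** Associate a graph with each pair $B<A$ that has an algebra strictly between its members. The vertices are the minimal elements of $\{C\mid B<C<A\}$, and two distinct vertices are adjacent if they have a common upper bound in this set. This graph is defined by first-order formulas with parameters $A$ and $B$.

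Corollary 6.2, applied to the poset of vertices and edges of a graph with $\hat0$ and $\hat1$ adjoined, shows that every finite graph arises in this way. If the theory of the degeneration order were decidable, then the sentences true in all the associated graphs would form a decidable subtheory of the theory of finite graphs. By Lavrov's theorem, that theory has no decidable subtheory (see [5]). $\Box$
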